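# Cohomology classes that die in compact fibre bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorokhovsky, Sullivan and Xie asked which rational cohomology classes can be annihilated by pulling back to a fibration with finite-dimensional fibre. They answered the question for algebraic fibrations of commutative DGAs, which see only nilpotent monodromy. We answer it for fibre bundles with closed manifold fibres over an arbitrary finite complex, with no restriction on the fundamental group or the monodromy, and with coefficients in any integral local system. A class of degree at least two dies in such a bundle if and only if its degree is even or it is a higher product with integral local coefficients. As applications, we decide when the fundamental class of a closed manifold dies, and we show that the Borel classes of $SL_g(\mathbb Z)$ never die for $g$ large.

## 1. Introduction

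A cohomology class $\alpha$ on $X$ *dies* in a fibration $p:E\to X$ if $p^*\alpha=0$. Fibres are always nonempty.

### 1.1 Previous results

Gorokhovsky, Sullivan and Xie [GSX] proved the following. Let $B$ be a connected commutative DGA with $H^{2k}(B)=0$ for $0<2k\le 2N$. Then every algebraic fibration over $B$ whose fibre has finite cohomological dimension is injective on cohomology in degrees $\le 2N$. It follows that a class which dies in an algebraic fibration with such a fibre already dies in a tower of odd spherical fibrations.

Gorokhovsky and Xie [GX] then identified these classes as the sums of even classes of positive degree and Maurer–Cartan higher products. To my knowledge, these are the strongest previous results on the question.

Algebraic fibrations model fibrations in which $\pi_1X$ acts nilpotently on the cohomology of the fibre. So these results settle the geometric question for simply connected finite complexes. For other spaces their conclusion can fail. For example, the Hantzsche–Wendt flat 3-manifold has the same rational model as $S^3$, yet its fundamental class dies in a compact bundle (Corollary 7.2).

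### 1.2 New results

A *local system* on a connected complex $X$ is a $\mathbb Q[\pi_1X]$-module. It is *integral* if it has finite rank and contains an invariant lattice.

A *tensor class* is a class $\mathcal C$ of local systems that contains $\mathbb Q$ and is closed under isomorphisms, finite sums, $\otimes$, $\mathrm{Hom}$ and subquotients. The trivial, the nilpotent, the integral and the finite-rank local systems are examples.

Let $D(X)$ be the derived category of complexes on $X$ with locally constant cohomology (see §2). Then $H^n(X;V)=\mathrm{Hom}_{D(X)}(\mathbb Q,V[n])$.

**Definition.** A class $\alpha\in H^n(X;V)$ is *$\mathcal C$-decomposable* if it factors in $D(X)$ as
$$\mathbb Q\longrightarrow M\longrightarrow V[n],$$
where the cohomology systems $\mathcal H^i(M)$ lie in $\mathcal C$ and vanish unless $-n<i<0$. When $\mathcal C$ is the class of integral systems, we say *integrally decomposable*.

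Taking $M=W[i]$ gives the cup products of $H^i(X;W)$ with $H^{n-i}(X;\mathrm{Hom}(W,V))$. General $M$ gives a version of May's matric Massey products [May] with local coefficients.

**Theorem A (classification).** *Let $X$ be a finite connected CW complex, $V$ an integral local system (for example $\mathbb Q$), and $\alpha\in H^n(X;V)$ with $n\ge2$. The following are equivalent.*

- **(a)** *$\alpha$ dies in a smooth fibre bundle whose fibre is a closed connected manifold.*
- **(b)** *$\alpha$ dies in a fibration whose fibre has the homotopy type of a finite complex.*
- **(c)** *$\alpha$ dies in a fibration with fibre $F$ such that each $H_i(F;\mathbb Z)$ is finitely generated and each element of $H^{n-1}(F;\mathbb Q)$ is nilpotent.*
- **(d)** *$n$ is even, or $\alpha$ is integrally decomposable.*

Here "smooth" means that the structure group is the diffeomorphism group of the fibre. Theorem A rests on two further results. The first extends the injectivity theorem of [GSX] to arbitrary monodromy.

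**Theorem B (obstruction).** *Let $X$ be any connected CW complex, $\mathcal C$ a tensor class, $V\in\mathcal C$ of finite rank, and $n\geq3$ odd. Let $F\to E\xrightarrow{p}X$ be a fibration. Assume that all the local systems $H^i(F;\mathbb Q)$ lie in $\mathcal C$ and that every element of $H^{n-1}(F;\mathbb Q)$ is nilpotent.*

1. *Every class in $H^n(X;V)$ that dies in $E$ is $\mathcal C$-decomposable.*
2. *If $H^{2k}(X;W)=0$ for all $W\in\mathcal C$ and $0<2k<n$, then $p^*$ is injective on $H^n(X;V)$.*

For nilpotent monodromy, the hypothesis of (2) reduces to $H^{2k}(X;\mathbb Q)=0$ for $0<2k<n$. This recovers the topological form of the theorem of [GSX].

The second result replaces the odd sphere bundles of [GSX].

**Theorem C (twisted Euler classes).** *Let $X$ be a finite connected CW complex, $V$ an integral local system of rank $r$, and $e\in H^{2k}(X;V)$ with $k\ge1$. Then $e$ dies in a fibration whose fibre is homotopy equivalent to a finite complex. For $k=1$ the fibre is a torus. For $k\geq2$ it is simply connected and rationally equivalent to $(S^{2k-1})^r$.*

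Fibrations with fibre exactly $(S^{2k-1})^r$ are studied in [BZ, MF]. To construct one with prescribed monodromy, one must deal with torsion obstructions, and $X$ may have no finite covers on which to remove them. We instead change the fibre within its rational homotopy type.

Section 7 derives the following consequences. There, "dies" refers to Theorem A(a).

- If $\pi_1X$ is finite, an odd class of degree $n\ge 3$ dies exactly when it vanishes on $\pi_nX$.
- The fundamental class of a closed oriented manifold of odd dimension $n\ge3$ dies exactly when $H^i(X;W)\ne0$ for some integral $W$ and some $0<i<n$.
- There is a finite complex with $\pi_1=\mathbb Z$ and a class that dies in a fibration with 2-dimensional fibre, but in no compact bundle.
- For $g$ large, the Borel classes of torsion-free finite-index subgroups of $SL_g(\mathbb Z)$ never die, although the base is aspherical.

All coefficients are rational, and nothing is claimed about torsion classes. For fibres with infinite Betti numbers we prove only the necessary condition of Theorem B.

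**Sources of ideas.** The use of the first vanishing power of a fibre class goes back to Gottlieb [Go] and appears in [GSX]. The idea of killing even classes repeatedly is from [GSX]. The proof of Theorem C uses Thomason's theorem on dense subcategories [Th]. It also uses a scaling argument in the spirit of the theory of positive weights [BMSS].

## 2. Conventions

We regard a CW complex $X$ as an $\infty$-groupoid, so that fibrations over $X$ are functors from $X$ to spaces. The category $D(X)$ is the homotopy category of functors from $X$ to the derived $\infty$-category of $\mathbb Q$.

Tensor products, internal $\mathcal Hom$ and truncations in $D(X)$ are computed pointwise, and they commute with pullback. We index cohomologically, so $W[i]$ lies in degree $-i$. We write $H^q(X;P)=\mathrm{Hom}(\mathbb Q,P[q])$.

For each $t$ there is a natural fibre sequence
$$\tau^{\ge t}M\longrightarrow\tau^{>t}M\xrightarrow{\ \kappa_t\ }\mathcal H^t(M)[1-t].\tag{2.1}$$

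For $m\geq 1$, a class $e\in H^{m+1}(X;W)$ is the $k$-invariant of a fibration with fibre $K(W,m)$ and monodromy $W$. The class $e$ dies in that fibration.

## 3. Proof of Theorem B(1)

Put $m=n-1$, a positive even number. Let $C\in D(X)$ be the complex of fibrewise cochains of $E$. It is a commutative monoid with unit $\eta:\mathbb Q\to C$. Since $V$ has finite rank, $H^n(E;p^*V)=H^n(X;V\otimes C)$, and $p^*$ is induced by $1\otimes\eta$.

Suppose $p^*\alpha=0$. Form the triangle
$$\mathbb Q[-n]\xrightarrow{\ \alpha\ }V\longrightarrow U\longrightarrow\mathbb Q[-m].$$
Thus $\mathcal H^0(U)=V$ and $\mathcal H^m(U)=\mathbb Q$, and $U$ has no other cohomology. Because $(1\otimes\eta)\alpha=0$, the map $1\otimes\eta$ extends to a map
$$f:U\to V\otimes C.$$
Let $v=\mathcal H^m(f)(1)\in V\otimes H^m(F)$. This element is invariant under $\pi_1X$.

**The first vanishing power.** In the commutative ring $\mathrm{Sym}(V)\otimes H^{\mathrm{even}}(F)$, the element $v$ is a finite sum of nilpotent elements. Choose $k\ge1$ with $v^k=0$ and $v^{k-1}\neq0$. Put
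$$q=(k-1)m,\qquad G=\mathrm{Sym}^kV\otimes C,\qquad W=\mathcal H^q(G).$$
The map of local systems
$$j:V\to W,\qquad j(u)=u\,v^{k-1},$$
is injective. Indeed, $\mathrm{Sym}(V)\otimes H^q(F)$ is a free module over the domain $\mathrm{Sym}(V)$.

Composing $f^{\otimes k}$ with multiplication gives a map $g:U^{\otimes k}\to G$. In degrees $\ge q$, the only cohomology of $U^{\otimes k}$ is $V^{\oplus k}$ in degree $q$ and $\mathbb Q$ in degree $q+m$. On these,
$$\mathcal H^q(g)(u_1,\dots,u_k)=j(u_1+\dots+u_k),\qquad \mathcal H^{q+m}(g)(1)=v^k=0.$$

The map $\kappa_q$ for $U^{\otimes k}$ is $\pm(\alpha,\dots,\alpha)$. To compute its $i$-th component, project all tensor factors except the $i$-th onto $\mathbb Q[-m]$ and use naturality of (2.1). The sign does not depend on $i$, because $m$ is even.

Naturality of (2.1) also gives a commutative square
$$\begin{array}{ccc}
\mathbb Q[-q-m]&\xrightarrow{\ \pm(\alpha,\dots,\alpha)\ }&V^{\oplus k}[1-q]\\
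\downarrow&&\downarrow\\
\tau^{>q}G&\xrightarrow{\qquad\kappa_q\qquad}&W[1-q].
\end{array}$$

A map $\mathbb Q[-q-m]\to\tau^{\ge q+m}G$ is determined by its effect on $\mathcal H^{q+m}$. Since $v^k=0$, the left vertical arrow therefore lifts to $\tau^{<q+m}\tau^{>q}G$. Shifting by $q+m$, we obtain a factorization
$$\pm k\,j\alpha:\quad \mathbb Q\xrightarrow{\ a\ }M\xrightarrow{\ b\ }W[n],\qquad M=(\tau^{<q+m}\tau^{>q}G)[q+m].$$
The cohomology of $M$ lies in $\mathcal C$ and is concentrated in degrees $2-n,\dots,-1$.

**Removing $j$.** Let $M'$ be the fibre of
$$(b,-j):M\oplus V[n]\to W[n].$$
The map $(a,\pm k\alpha)$ lifts to $M'$. Hence $\pm k\alpha$, and so $\alpha$, factors through $M'$.

Since $j$ is injective, the long exact sequence gives $\mathcal H^i(M')=0$ for $i\le -n$. It also gives $\mathcal H^{1-n}(M')=W/jV$, and $\mathcal H^i(M')=\mathcal H^i(M)$ for $i>1-n$. Thus $\alpha$ is $\mathcal C$-decomposable. ∎

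**Remark 3.1.** Only the nilpotence of the single element $v$ was used. Choosing $f$ amounts to choosing a null-homotopy of $p^*\alpha$. Up to sign, $v$ is the difference on $F$ between that null-homotopy and the one coming from the base point. For the path fibration, $v$ is therefore $\pm$ the loop class of $\alpha$.

## 4. Killing decomposable classes by killing even classes

**Proposition 4.1.** *Let $n\geq3$ be odd and let $\mathcal C$ be a tensor class on $X$. Let $\mathcal P$ be a class of maps $q:Y\to X$ that contains the identity and has the following property.*

$(*)$ *For each $q:Y\to X$ in $\mathcal P$, each $W\in\mathcal C$ and each $e\in H^{2k}(Y;q^*W)$ with $0<2k<n$, there is a map $r:Y'\to Y$ with $qr\in\mathcal P$ and $r^*e=0$.*

*Then every $\mathcal C$-decomposable class $\alpha\in H^n(X;V)$, with $V\in\mathcal C$, pulls back to zero under some map in $\mathcal P$.*

*Proof.* By *refining* we mean pulling back along finitely many maps supplied by $(*)$.

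*Claim.* Let $A,B\in D(Y)$ be bounded, with cohomology in $q^*\mathcal C$. Suppose that whenever $\mathcal H^a(A)\ne0$ and $\mathcal H^b(B)\ne0$, the number $a-b$ is even and $0<a-b<n$. Then any morphism $A\to B$ becomes zero after refining.

The morphism is an element of $H^0(Y;P)$, where $P=\mathcal Hom(A,B)$. The cohomology of $P$ lies in $q^*\mathcal C$ and is concentrated in degrees $-2k$ with $0<2k<n$. Suppose the element lifts to $H^0(Y;\tau^{\le-2k}P)$. Use $(*)$ to kill the image of the lift in $H^{2k}(Y;\mathcal H^{-2k}P)$. The element then lifts to $\tau^{\le-2k-2}P$. After finitely many steps this truncation is zero, which proves the claim.

Now let $\alpha$ factor through $M$ as in the definition. We show by descending induction on $t$ that, after refining, $\tau^{\geq t}M$ is the sum of a complex with only even-degree cohomology and a complex with only odd-degree cohomology.

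Write $\tau^{>t}M=M'\oplus M''$, where $M'$ has cohomology in degrees $\equiv t \pmod 2$ and $M''$ in the other degrees. We may assume $t\ge 1-n$. The target of $\kappa_t$ lies in degree $t-1$. If $\mathcal H^a(M'')\ne0$, then $a-(t-1)$ is even and lies between $2$ and $-t\le n-1$. By the claim, after refining, $\kappa_t$ vanishes on $M''$. Then
$$\tau^{\ge t}M\cong\mathrm{fib}(\kappa_t|M')\oplus M'',$$
which completes the induction step.

So after refining, $M=M^{\mathrm{even}}\oplus M^{\mathrm{odd}}$. The claim applies to both $\mathbb Q\to M^{\mathrm{even}}$ and $M^{\mathrm{odd}}\to V[n]$. Once these two maps vanish, so does $\alpha$. ∎

**Proof of Theorem B(2).** The class $\mathcal P=\{\mathrm{id}_X\}$ satisfies $(*)$. So every $\mathcal C$-decomposable class in $H^n(X;V)$ is zero. Now apply part (1). ∎

We can already classify the classes that die when compactness of the fibre is not required.

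**Corollary 4.2.** *Let $X$ be any connected CW complex, $V$ a local system of finite rank, and $\alpha\in H^n(X;V)$ with $n\ge2$. Then $\alpha$ dies in a fibration with $\dim H^*(F;\mathbb Q)<\infty$ if and only if $n$ is even or $\alpha$ is decomposable for the class of all finite-rank systems. In that case $F$ can be taken homotopy equivalent to a finite-dimensional complex.*

*Proof.* Necessity is Theorem B(1). For sufficiency, use finite towers of $K(W,2k-1)$-fibrations, with $W$ of finite rank and pulled back from $X$. If $n$ is even, one stage suffices. If $n$ is odd, apply Proposition 4.1.

The fibre of such a tower is an iterated principal fibration with fibres $K(\mathbb Q^r,2k-1)$. Each of these is a finite product of mapping telescopes of odd spheres. It is therefore finite-dimensional, with finite-dimensional rational cohomology. ∎

## 5. Proof of Theorem C

Throughout this section, $X$ is a finite connected complex. Fix an invariant lattice $V_{\mathbb Z}\subset V$. After multiplying $e$ by a positive integer, we may assume that it is the image of a class $\tilde e\in H^{2k}(X;V_{\mathbb Z})$.

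If $k=1$, take the $K(V_{\mathbb Z},1)$-fibration with $k$-invariant $\tilde e$. Its fibre is a torus. From now on, $m=2k-1\ge3$ and $r\geq1$.

We first construct a fibration with a section and finite fibre whose fibrewise rationalization is $K(V,m)$. We then twist it by a multiple of $e$.

### 5.1 Fibrewise preliminaries

An *$X$-space* $A$ is a functor from $X$ to pointed spaces. Equivalently, it is a fibration $|A|\to X$ with a section. Wedges, suspensions, cofibres and rationalizations are formed fibrewise.

We call $A$ *finite*, *simply connected* or *rational* if its fibre has that property up to homotopy. Let $\tilde C(A)\in D(X)$ denote its reduced rational chains.

**Lemma 5.1.** *Let $N$ be a finite $X$-space and $B$ a simply connected $X$-space. Then every map $\Sigma^2N\to B_{\mathbb Q}$ has a nonzero multiple that lifts to $B$.*

*Proof.* Let $\Psi$ be the homotopy fibre of $B\to B_{\mathbb Q}$. Its fibres are connected, with torsion homotopy groups. Induction over the cells of the fibre of $N$, and then over the cells of $X$, shows that $\pi_1\mathrm{Map}(N,\Psi)$, based at the constant map, is a torsion group. Now use the exact sequence of groups
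$$\pi_2\mathrm{Map}(N,B)\to\pi_2\mathrm{Map}(N,B_{\mathbb Q})\to\pi_1\mathrm{Map}(N,\Psi).\qquad∎$$

**Lemma 5.2.** *Let $A$ and $B$ be $X$-spaces, and suppose that the fibre of $A$ has no rational homology above degree $b\geq0$. If $s>\dim X+b+1$, then every morphism $\tilde C(\Sigma^sA)\to\tilde C(\Sigma^sB)$ is induced by a map $\Sigma^sA\to(\Sigma^sB)_{\mathbb Q}$.*

*Proof.* Put $Y=(\Sigma^sB)_{\mathbb Q}$. The morphism is adjoint to a map $\Sigma^sA\to\Omega^\infty\tilde C(Y)$. We must lift it through the Hurewicz map $Y\to\Omega^\infty\tilde C(Y)$.

By the rational Hurewicz theorem, the homotopy fibre $\Phi$ of the Hurewicz map has rational homotopy groups, which vanish below degree $2s-2$. The obstructions to lifting lie in $H^{i+1}(|\Sigma^sA|,X;\pi_i\Phi)$ with $i\ge2s-2$. These groups vanish by the Serre spectral sequence, since $i+1>\dim X+s+b$. ∎

We use three terms for a simply connected rational $X$-space $Y$.

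- $Y$ is *realizable* if $Y\simeq B_{\mathbb Q}$ for a finite simply connected $X$-space $B$.
- $Y$ is a *block* if $Y\simeq(\Sigma^2N)_{\mathbb Q}$ for a finite $X$-space $N$.
- $Y$ is a *summand* if $Y\vee Y'$ is a block for some simply connected rational $X$-space $Y'$.

Blocks are realizable. Blocks and summands are each closed under finite wedges and suspension. Lemma 5.1 gives the following rule.

**(R)** *The cofibre of any map from a block to a realizable $X$-space is realizable.*

Indeed, take the cofibre of a lift of a nonzero multiple of the map. Passing to that multiple only precomposes the map with a rational self-equivalence of the block.

### 5.2 Moore spaces are summands

Quillen's theorem [Q] identifies the homotopy theory of pointed simply connected rational spaces with that of rational dg Lie algebras in homological degrees $\geq1$. We apply it to functors from $X$. The Lie model of $Y$ has $H_i=\pi_{i+1}(Y)$.

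For a local system $W$ and $j\geq2$, let $M(W,j)$ be the rational $X$-space modelled by the free Lie algebra on $W$ in degree $j-1$. Its fibre is a wedge of rational $j$-spheres, with $H_j=W$.

For integral $W$, let $T_W$ be the finite $X$-space with fibre the torus $(W\otimes\mathbb R)/W_{\mathbb Z}$ and linear monodromy. Then $H_i(T_W;\mathbb Q)=\bigwedge^iW$, and the doubling map of the torus acts on this group by $2^i$.

**Lemma 5.3.** *If $W$ is integral and $j\ge3$, then $M(W,j)$ is a summand.*

*Proof.* Let $N=\Sigma^{j-1}T_W$, and let $\varphi:N\to N$ be the suspended doubling map. Use the group structure on $[N,N]$ to define two self-maps of $N$. Let $h=\varphi-2$, and let $g$ be the composite of the maps $\varphi-2^i$ for $2\le i\le\operatorname{rank}W$.

On reduced rational homology, $g$ is invertible on $W$ and zero on the higher exterior powers. The map $h$ is zero on $W$ and invertible on the higher exterior powers. Hence the pinch map induces an equivalence with the wedge of the two mapping telescopes:
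$$N_{\mathbb Q}\simeq\mathrm{Tel}(g)_{\mathbb Q}\vee\mathrm{Tel}(h)_{\mathbb Q}.$$
The only reduced homology of $\mathrm{Tel}(g)_{\mathbb Q}$ is $W$, in degree $j$. So it suffices to find a map $M(W,j)\to N_{\mathbb Q}$ that is an isomorphism on $H_j$. Its composite with $N_{\mathbb Q}\to\mathrm{Tel}(g)_{\mathbb Q}$ will then be an equivalence.

Let $L\in D(X)$ be the complex underlying the Lie model of $N_{\mathbb Q}$. By the Milnor–Moore and Bott–Samelson theorems, $H_*(L)$ embeds in the tensor algebra on $\tilde H_*(\Sigma^{j-2}T_W;\mathbb Q)$, compatibly with $\varphi$. On this tensor algebra $\varphi$ is diagonalizable. Its eigenspace for the eigenvalue $2$ is exactly $W$, which is the whole part of degree $j-1$.

Therefore the endomorphism $\varphi_*-2$ of $L$ is zero on $H_{j-1}(L)=W$ and invertible on all other homology. Its fibre in $D(X)$ has homology only in degrees $j-1$ and $j-2$. Truncating that fibre gives a morphism $W[j-1]\to L$ which is an isomorphism on $H_{j-1}$. The free–forgetful adjunction turns this morphism into the required map. ∎

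### 5.3 Realizing the Eilenberg–Mac Lane space

Let $K$ be the $X$-space with fibre $K(V,m)$ and monodromy $V$.

**Lemma 5.4.** *There is a summand $J$ such that $K\vee\Sigma^{2s}J$ is realizable for every $s\ge0$.*

*Proof.* The Lie model of $K$ is the abelian Lie algebra $V$ in the even degree $m-1$. It has a natural free resolution, the Quillen construction on its Chevalley–Eilenberg coalgebra [FHT, §22].

This resolution is free on the spaces $\bigwedge^iV$ for $1\le i\le r$, placed in degree $im-1$. The differential maps $\bigwedge^iV$ into the subalgebra generated by the lower exterior powers. Everything is $GL(V)$-equivariant.

Filtering by $i$ therefore gives rational $X$-spaces
$$M(V,m)=K_1\to K_2\to\dots\to K_r\simeq K,$$
in which $K_i$ is the cofibre of a map $M_i\to K_{i-1}$, with $M_i=M(\bigwedge^iV,im-1)$. By Lemma 5.3, $K_1$ and all the $M_i$ are summands.

We show inductively that $K_i\vee J_i$ is realizable for some summand $J_i$. For $i=1$ this holds because $K_1$ is a summand. For the inductive step, choose a block $M_i\vee M_i'$. Map it to $K_{i-1}\vee J_{i-1}$ by the attaching map on $M_i$ and by the constant map on $M'_i$. By (R), the cofibre $K_i\vee J_{i-1}\vee\Sigma M_i'$ is realizable. Take $J_i=J_{i-1}\vee\Sigma M_i'$.

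Put $J=J_r$ and choose a block $J\vee J'$. Map it to $K\vee J$ by the inclusion on $J$ and by the constant map on $J'$. By (R), $K\vee\Sigma J'$ is realizable. The same step with the block $\Sigma J'\vee\Sigma J$ shows that $K\vee\Sigma^2J$ is realizable. Now iterate. ∎

To remove the extra wedge summand we use the following result.

**Thomason's theorem** [Th, Theorem 2.1]. *Let $\mathcal R$ be a strictly full triangulated subcategory of an essentially small triangulated category $\mathcal D$. Suppose that every object of $\mathcal D$ is a direct summand of an object of $\mathcal R$. Then an object of $\mathcal D$ lies in $\mathcal R$ if and only if its class lies in the image of $K_0(\mathcal R)\to K_0(\mathcal D)$.*

**Proposition 5.5.** *$K$ is realizable.*

*Proof.* Let $\mathcal R\subset D(X)$ be the full subcategory of objects isomorphic to $\tilde C(N)[t]$, with $N$ finite and $t\in\mathbb Z$.

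By Lemmas 5.2 and 5.1, any morphism in $\mathcal R$, after shifting and multiplying by a nonzero integer, is induced by a map of finite $X$-spaces. Multiplying by a nonzero integer does not change the cone. So $\mathcal R$ is triangulated.

Let $\mathcal D$ be the triangulated category of direct summands of objects of $\mathcal R$. It contains $\tilde C(J)$. By Lemma 5.3 it contains every integral local system, and hence every bounded complex with integral cohomology systems.

Since $m$ is odd, the truncation triangles give the following identity in $K_0(\mathcal D)$:
$$[\tilde C(K)]=\sum_{i=1}^r(-1)^{im}\big[{\textstyle\bigwedge^iV}\big]=\sum_{i=1}^r(-1)^{i}\big[{\textstyle\bigwedge^iV}\big]=[\tilde C(T_V)].$$
Consequently
$$[\tilde C(J)]=[\tilde C(K\vee J)]-[\tilde C(T_V)].$$
Both objects on the right lie in $\mathcal R$. By Thomason's theorem, $\tilde C(J)\cong\tilde C(N)[t]$ for some finite $N$ and some $t$.

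By Lemma 5.2, for all large $s$ this isomorphism is induced by a map $\Sigma^{2s+t}N\to\Sigma^{2s}J$. That map is a rational equivalence, so $\Sigma^{2s}J$ is a block. Finally, apply (R) to the inclusion $\Sigma^{2s}J\to K\vee\Sigma^{2s}J$, whose target is realizable by Lemma 5.4. Its cofibre is $K$. ∎

### 5.4 Twisting by a multiple of $e$

Let $Z$ be the $X$-space with fibre $Z_x=K(V_{\mathbb Z},m+1)$. For an integer $\mu\geq1$, let $[\mu]:Z\to Z$ be multiplication by $\mu$.

**Lemma 5.6.** *Let $P$ be a local coefficient system of torsion abelian groups on $X$. Every class in $H^*(|Z|,X;P)$ is killed by $[\mu]^*$ for some $\mu\geq1$.*

*Proof.* First consider a single fibre and a finite coefficient group $P_0$. The group $\tilde H^b(Z_x;P_0)$ is Pontryagin dual to the finite group $\tilde H_b(Z_x;P_0^\vee)$. The colimit of the latter under the maps $[\mu]_*$ is $\tilde H_b(K(V,m+1);P_0^\vee)=0$. So some $[\mu]^*$ is zero on $\tilde H^b(Z_x;P_0)$.

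The space $Z_x$ has finite skeleta. Hence each element of $\tilde H^b(Z_x;P)$ comes from a finite subgroup of $P$, and is killed by some $[\mu]^*$.

Now use the Serre spectral sequence
$$H^a(X;\tilde H^b(Z_x;P))\Longrightarrow H^{a+b}(|Z|,X;P).$$
A cellular cochain on $X$ has only finitely many values, so each element of $E_\infty$ is killed by some $[\mu]^*$. Thus a suitable $[\mu]^*$ raises the filtration of any given class. After $\dim X+1$ such steps the class is zero. ∎

By Proposition 5.5, choose a finite simply connected $X$-space $B$ with $B_{\mathbb Q}\simeq K$. Let $F$ be its fibre. Write $\mathrm{Aut}$ for the monoid of unpointed self-equivalences, and $\mathrm{Aut}_1$ for its identity component. Form the homotopy pullbacks
$$A=X\times_{B\pi_0\mathrm{Aut}(F)}B\mathrm{Aut}(F),\qquad A'=X\times_{BGL(V)}B\mathrm{Aut}(K(V,m)).$$
These are fibrations over $X$, with sections determined by $B$ and $K$. Rationalization gives a map $A\to A'$ over $X$ that respects the sections.

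The fibre of $A'$ is $K(V,m+1)$. A section of $A'$ determines a class in $H^{m+1}(X;V)$, and it classifies the $K(V,m)$-fibration with that $k$-invariant. A lift of the section to $A$ gives a fibration with fibre $F$ whose fibrewise rationalization is that $K(V,m)$-fibration. So it suffices to lift a nonzero multiple of $e$.

Since $F$ is finite and simply connected, $\mathrm{Aut}_1(F)\to\mathrm{Aut}_1(F_{\mathbb Q})$ is a rationalization [HMR, Theorem II.3.11]. So the homotopy fibre of $A\to A'$ has torsion homotopy groups $P_q$. It is simply connected, because $B\mathrm{Aut}_1(F)$ is simply connected and $\pi_2K(V,m+1)=0$. The groups $P_q$ are modules over $\pi_1A'=\pi_1X$.

Let $A_q$ be the Moore–Postnikov stages of $A\to A'$. Thus $A_1=A'$, and $A_q\to A_{q-1}$ has fibre $K(P_q,q)$. Let $\rho:|Z|\to A'$ be the map induced by $V_{\mathbb Z}\subset V$.

We claim that for each $q$ there is $\lambda\geq1$ such that $\rho\circ[\lambda]$ lifts to $A_q$, extending the given lift on $X\subset|Z|$. This is clear for $q=1$. Suppose $\ell$ is such a lift to $A_{q-1}$. The obstruction to lifting it further is a class $o\in H^{q+1}(|Z|,X;P_q)$. The obstruction for $\ell\circ[\mu]$ is $[\mu]^*o$, which vanishes for suitable $\mu$ by Lemma 5.6. This proves the claim.

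Take $q>\dim X$, and compose the lift with the section $\tilde e:X\to|Z|$. This lifts $\lambda e$ to $A_q$. The remaining obstructions lie in the cohomology of $X$ above its dimension, so $\lambda e$ lifts to $A$.

We obtain a fibration $E\to X$ with fibre $F$ that maps to the $K(V,m)$-fibration with $k$-invariant $\lambda e$. Hence $e$ dies in $E$. Moreover $F_{\mathbb Q}\simeq K(\mathbb Q^r,m)\simeq (S^m_{\mathbb Q})^r$. This proves Theorem C. ∎

## 6. Proof of Theorem A

The implications (a)⇒(b)⇒(c) are clear. Under (c), each local system $H^i(F;\mathbb Q)$ is integral. So (c)⇒(d) follows from Theorem B(1).

Assume (d). Let $\mathcal P$ be the class of fibrations over $X$ whose fibre is connected and homotopy equivalent to a finite complex. A fibration with homotopy finite base and fibre has homotopy finite total space. So Theorem C applies to the total space of any member of $\mathcal P$, and the resulting composite fibration is again in $\mathcal P$. Hence $\mathcal P$ satisfies $(*)$ for the integral systems.

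It follows that $\alpha$ dies in some $E\to X$ in $\mathcal P$. For $n$ even this is Theorem C, and for $n$ odd it is Proposition 4.1.

It remains to replace $E$ by a manifold bundle. We use the closed fibre smoothing theorem of Casson and Gottlieb [CG]:

> If $E'\to X'$ is a fibration over a closed smooth manifold, with fibre homotopy equivalent to a finite complex, then for some torus $T$ the fibration $E'\times T\to X'$ is fibre homotopy equivalent to a smooth bundle with compact fibre, possibly with boundary.

The complex $X$ is a homotopy retract of a closed smooth manifold $X'$, namely the double of a regular neighbourhood of a polyhedron homotopy equivalent to $X$. Pull $E$ back to $X'$ and apply the theorem. If the resulting fibre has boundary, take the fibrewise double, which maps to the original bundle by folding. Finally, pull back to $X$.

The result is a smooth bundle with closed connected fibre that maps to $E$ over $X$. So $\alpha$ dies in it. ∎

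Taking fibre products shows that a single such bundle kills all the classes in $H^*(X;V)$ that satisfy (d).

## 7. Applications

In this section, "dies in a compact bundle" means condition (a) of Theorem A.

### 7.1 Finite fundamental groups and fundamental classes

We use one observation repeatedly. Suppose $M$ has cohomology only in degrees $-n<i<0$. Then $H^0(X;M)$ is filtered by subquotients of the groups $H^i(X;\mathcal H^{-i}M)$ with $0<i<n$. If these groups vanish, every class that factors through $M$ is zero. In particular, **a decomposable class of degree $n$ pulls back to zero under every map $S^n\to X$.**

**Corollary 7.1.** *Let $X$ be a finite connected complex with finite fundamental group, and let $n\ge3$ be odd. Then $\alpha\in H^n(X;\mathbb Q)$ dies in a compact bundle if and only if it vanishes on $\pi_nX$.*

*Proof.* Necessity follows from Theorem A and the observation.

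Conversely, suppose $\alpha$ vanishes on $\pi_nX$. It dies in the path fibration, whose fibre $\Omega X$ has finitely generated homology groups. On the identity component of $\Omega X$, the loop class $v$ is primitive and vanishes on homotopy. So it is zero there, by the Milnor–Moore theorem. Since $v$ is invariant under $\pi_1X$, it is zero on every component. By Remark 3.1, $\alpha$ is integrally decomposable, and Theorem A applies. ∎

The second half of this argument is a form of the Gugenheim–May description of the kernel of the cohomology suspension [GM].

**Corollary 7.2.** *Let $X$ be a closed connected oriented smooth manifold of odd dimension $n\ge3$. The generator of $H^n(X;\mathbb Q)$ dies in a compact bundle if and only if $H^i(X;W)\neq0$ for some integral $W$ and some $0<i<n$.*

*Proof.* If such a group is nonzero, Poincaré duality writes the generator as a product of classes in $H^i(X;W)$ and $H^{n-i}(X;W^*)$. If all these groups vanish, the observation shows that every integrally decomposable class of degree $n$ is zero. Apply Theorem A. ∎

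For example, the Hantzsche–Wendt manifold $X$ is a rational homology 3-sphere finitely covered by $T^3$. The permutation system $W$ of the cover has $H^1(X;W)=H^1(T^3;\mathbb Q)\ne0$. So the fundamental class dies in a compact bundle. By [GSX], it survives in every algebraic fibration over the rational model of $X$ whose fibre has finite cohomological dimension.

### 7.2 A comparison lemma

**Lemma 7.3.** *Let $f:X\to Y$ be a map of connected complexes and $\mathcal C$ a tensor class on $Y$. Assume that $f^*:H^q(Y;W)\to H^q(X;f^*W)$ is bijective for all $W\in\mathcal C$ and $q\le n$. Let $\alpha\in H^n(Y;\mathbb Q)$. Suppose $f^*\alpha$ factors through a complex $M$ whose cohomology lies in $f^*\mathcal C$ and is concentrated in degrees $-n<i<0$. Then $\alpha$ is $\mathcal C$-decomposable.*

*Proof.* For $W\in\mathcal C$, the cone of $f^*$ on cochains with coefficients in $W$ has no cohomology below degree $n$. Let $P\in D(Y)$ be bounded, with cohomology in $\mathcal C$ concentrated in degrees $\ge1-n$. By induction on truncations, the corresponding cone for $P$ has no cohomology below degree $1$. Hence $H^0(Y;P)\to H^0(X;f^*P)$ is onto.

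Apply this to internal $\mathcal Hom$ complexes. By descending induction on $t$, each map $\kappa_t$ in (2.1) for $M$ is pulled back from $Y$. Thus $M\cong f^*M_Y$ for a complex $M_Y$ with cohomology in $\mathcal C$, in the same degrees.

For the same reason, the two maps $\mathbb Q\to M\to\mathbb Q[n]$ are pulled back from $Y$. Their composite on $Y$ equals $\alpha$, because $f^*$ is injective on $H^n$. ∎

### 7.3 Integrality cannot be dropped

**Proposition 7.4.** *There is a finite complex $X$ with $\pi_1X=\mathbb Z$ and a class $\alpha\in H^5(X;\mathbb Q)$ with the following properties. It vanishes on $\pi_5X$. It dies in a fibration with fibre the 2-dimensional complex $K(\mathbb Q,1)$. It dies in no compact bundle.*

*Proof.* Let $Y=S^2\times S^3$. Let $a,b:Y\to Y$ be product maps of bidegrees $(2,1)$ and $(1,2)$. Form $X$ by attaching the two ends of $Y\times[0,1]$ to $Y$ along $a$ and $b$.

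Let $c:Y\to S^5$ have degree one. The maps $ca$ and $cb$ both have degree two, so they are homotopic. A homotopy between them defines a map $f:X\to S^1\times S^5$, which is an isomorphism on $\pi_1$. Let $u$ generate $H^5(S^1\times S^5;\mathbb Q)$ and put $\alpha=f^*u$.

Let $W$ be a local system with monodromy $T$. In the long exact sequence of the pair $(X,Y)$, the connecting map is
$$a^*\otimes1-b^*\otimes T:\ H^q(Y)\otimes W\to H^q(Y)\otimes W.$$
For $q=2$ this is $2-T$, and for $q=3$ it is $1-2T$. If $W$ is integral, the eigenvalues of $T$ are algebraic units, so both maps are invertible. For $q=0$ and $q=5$, the maps $c$ and $ca$ are isomorphisms on rational cohomology.

Comparing with the sequence of the pair $(S^1\times S^5,S^5)$ shows that $f^*$ is an isomorphism for all integral $W$. The class $u$ is nonzero on $S^5$, so it is not decomposable. By Lemma 7.3, $\alpha$ is not integrally decomposable. By Theorem A it dies in no compact bundle.

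On the other hand, the rank-one systems with $T=2$ and $T=1/2$ carry classes $x$ and $y$, of degrees 2 and 3, that restrict to generators of $H^2(Y)$ and $H^3(Y)$. Their product is nonzero in $H^5(X;\mathbb Q)\cong\mathbb Q$. So $\alpha$ is a multiple of $xy$. It therefore vanishes on $\pi_5X$, and it dies in the $K(\mathbb Q,1)$-fibration with $k$-invariant $x$. ∎

### 7.4 Borel classes never die

Let $Y=BSL(\mathbb Z)^+$. This is a simply connected H-space. By Borel [Bo], $H^*(Y;\mathbb Q)$ is an exterior algebra on the *Borel classes* $x_5,x_9,x_{13},\dots$.

We use two known facts about finite-index subgroups $\Gamma\subset SL_g(\mathbb Z)$ with $g\ge3$.

1. (Bass–Milnor–Serre [BMS].) $\Gamma$ is a congruence subgroup. Every finite-dimensional representation of $\Gamma$ over $\mathbb Q$ agrees, on a finite-index subgroup, with an algebraic representation of $SL_g$.
2. (Borel [Bo], Li–Sun [LS].) For each $n$ there is $g_0(n)\geq 3$ such that the following holds for all $g\ge g_0(n)$, all such $\Gamma$, and all $q\le n$. The map $H^q(Y;\mathbb Q)\to H^q(\Gamma;\mathbb Q)$ is bijective, and $H^q(\Gamma;W)=0$ for every nontrivial irreducible algebraic representation $W$.

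If $\Gamma$ is torsion-free, then $B\Gamma$ has the homotopy type of a finite complex [BS].

**Theorem 7.5.** *Let $n\geq3$ be odd, let $g\ge g_0(n)$, and let $\Gamma\subset SL_g(\mathbb Z)$ be torsion-free of finite index. A class $\alpha\in H^n(B\Gamma;\mathbb Q)$ dies in a compact bundle if and only if it is a sum of products of classes of positive degree. Any other class, in particular a Borel class, survives in every fibration over $B\Gamma$ with $\dim H^*(F;\mathbb Q)<\infty$.*

*Proof.* Sums of products are integrally decomposable, so they die by Theorem A.

Conversely, suppose $\alpha$ dies in a fibration with $\dim H^*(F;\mathbb Q)<\infty$. By Theorem B, it factors through a complex $M$ with finite-rank cohomology concentrated in degrees $-n<i<0$. By fact 1, we can pass to a finite-index subgroup $\Gamma'$ on which every $\mathcal H^i(M)$ is algebraic. Each $\mathcal H^i(M)$ is then the direct sum of a trivial system and of nontrivial irreducible algebraic systems.

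By fact 2, $\mathrm{Ext}^q$ between systems of these two types vanishes for $q\le n$, in both directions. Descending induction on $t$ therefore shows that each $\kappa_t$ in (2.1) is diagonal with respect to the two types. So on $B\Gamma'$ we have $M\cong M_0\oplus M_1$. Here $M_0$ has trivial cohomology systems, and those of $M_1$ are sums of nontrivial irreducibles.

By fact 2 again, the component $\mathbb Q\to M_1$ is zero. Hence $\alpha|_{\Gamma'}$ factors through $M_0$.

Apply Lemma 7.3 to $B\Gamma'\to Y$ and the trivial systems of finite rank. It shows that the class on $Y$ corresponding to $\alpha$ is decomposable, and so vanishes on $\pi_nY$. On an H-space of finite rational type, such a class is a sum of products, by the Cartan–Serre theorem. ∎
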